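# A short proof of Ingram's theorem on canonical heights in families of Hénon maps

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ingram proved that, in a family of Hénon maps over a curve, the canonical height of a marked point is a Weil height on the base up to a bounded error. We give a short, self-contained proof in full generality. We estimate the orbit only where one well-chosen rational function is large, and the maximum principle for polynomials handles the rest of the curve. We also give short proofs of Ingram's accompanying finiteness and specialization theorems.

## 1. Introduction

A *Hénon map* is a map
$$\varphi(x,y)=(ay,\;x+f(y)),\qquad f(z)=b_dz^d+\dots+b_0,\qquad ab_d\ne0,\quad d\ge2.$$
Let $h$ be the logarithmic Weil height. Kawaguchi's canonical heights [K] are
$$\hat h^\pm_\varphi(P)=\lim_{n\to\infty}d^{-n}h(\varphi^{\pm n}(P)),\qquad \hat h_\varphi=\hat h_\varphi^++\hat h_\varphi^-.$$

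**Theorem 1** (Ingram [I1, Theorem 1.1]). *Let $C$ be a smooth projective curve over a number field $K$, let $\varphi$ be a Hénon map over $K(C)$, and let $P\in\mathbb A^2(K(C))$. There are effective divisors $D_\pm\in\operatorname{Div}(C)\otimes\mathbb Q$, of degrees $\hat h^\pm_\varphi(P)$, such that*
$$\hat h^\pm_{\varphi_t}(P_t)=h_{D_\pm}(t)+O(1).$$
*Here $t$ ranges over the points of $C(\overline K)$ at which $P_t$ is defined and $\varphi_t$ is a Hénon map of degree $d$.*

### Previous work

The corresponding theorem is due to Tate [T] for elliptic surfaces and to Ingram [I2] for polynomials in one variable.

The simplest complete proof of Theorem 1 that I know of is Ingram's [I1, §§2, 5], which relies on several lemmas from [I2]. At each place it compares a local canonical height with a Weil function on three kinds of region:

1. discs around the points of $D_\pm$;
2. discs around the other poles of $\varphi$ and $P$;
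3. the rest of the curve.

The second kind is the delicate one. It requires Laurent expansions, the integrality of their coefficients at almost all places (Eisenstein's theorem), and maximum principles for complex and $p$-adic analytic functions. The later treatment of polynomial endomorphisms in [I3] has the same structure.

Hsia and Kawaguchi [HK] obtain a finer conclusion, a semipositive adelic metric, for a variant of $\hat h_\varphi$. They assume that the base is $\mathbb A^1$, that $a$ is constant, that $f$ is monic over $K[t]$, and that $P\in\mathbb A^2(K[t])$ has positive height. The delicate discs do not arise in that setting. Favre and Gauthier [FG] refine [I2] in the same direction. For recent work on Hénon families using adelic line bundles, see [Z, AZ].

### What is new

The contribution is the proof. We take one function $u$ whose polar divisor is a multiple of $D_\pm$, and estimate the orbit where $|u|$ is large. Taking characteristic polynomials along $u:C\to\mathbb P^1$ then transfers this estimate to the whole curve.

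Regions 2 and 3 therefore need no dynamical analysis. The proof uses no local canonical heights, Weil functions, power series or Eisenstein theorem. All dependence on the place is recorded by ordinary integers. Section 5 gives a one-page proof of [I1, Theorems 1.2 and 1.3], with a better bound in the former.

Several ingredients are old. Lemma 3 is the usual escape estimate (compare [I1, Lemma 2.1]), Lemma 4 goes back to Weil (see [L]), and the method of Lemma 5 is classical. We prove all three. The function $u$ appears in [I2] as a normalization of local heights. The idea of using a maximum principle, applied disc by disc, is also Ingram's.

Beyond basic algebra, we use only the following standard facts.

* **Riemann–Roch.** The spaces $L(E)$ are finite-dimensional. Over an algebraically closed field, an effective divisor of degree at least twice the genus is the polar divisor $(u)_\infty$ of a function $u$.
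* **Weil heights** [L]. Up to $O(1)$, the height $h_D$ is linear in $D$, and $h_{\pi^*D}=h_D\circ\pi$ for a finite map $\pi$ of curves. In particular, $h_{(u)_\infty}=h\circ u+O(1)$.
* **The maximum modulus principle** for complex polynomials.

## 2. Reduction to a recurrence

Put $k=\overline{\mathbb Q}$. We work with a smooth irreducible projective curve $C$ over $k$, and identify it with $C(k)$.

Let $a\in k(C)$, let $f=\sum b_iz^i\in k(C)[z]$ have degree $d\ge2$, and let $y_{-1},y_0,y_1,\ldots\in k(C)$ satisfy
$$y_{n+1}=f(y_n)+ay_{n-1}.\tag{1}$$
Let $U\subset C$ be a cofinite set on which $a$, the $b_i$, $y_{-1}$ and $y_0$ are regular. Then every $y_n$ is regular on $U$. For $t\in U$, put
$$h_n(t)=h(y_{n-1}(t),y_n(t)),\qquad H(t)=\lim_{n\to\infty}d^{-n}h_n(t).$$
The limit exists. Indeed, $h_{n+1}(t)\le d\,h_n(t)+c_t$ for some $c_t\ge0$, so $d^{-n}(h_n(t)+c_t)$ is nonincreasing.

**Proposition 2.** *The limit $D=\lim d^{-n}(y_n)_\infty$ exists and has rational coefficients, and $H=h_D+O(1)$ on $U$.*

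*Proof of Theorem 1 from Proposition 2.* Write $\varphi^n(P)=(ay_{n-1},y_n)$ for $n\in\mathbb Z$. The sequence $y_n$ satisfies (1). The reversed sequence $y_{-n-1}$ also satisfies (1), with $(f,a)$ replaced by $(-f/a,1/a)$.

The factor $a(t)$ changes heights by an amount bounded independently of $n$. So the functions $H$ attached to these two sequences are $\hat h^+_{\varphi_t}(P_t)$ and $\hat h^-_{\varphi_t}(P_t)$.

The resulting divisors $D_\pm$ are effective and defined over $K$, being limits of such divisors. Finally, the function field height of $(y_{n-1},y_n)$ is $\deg\max\{(y_{n-1})_\infty,(y_n)_\infty\}$. After division by $d^n$ this tends to $\deg D$, which gives $\deg D_\pm=\hat h_\varphi^\pm(P)$. ∎

## 3. Three lemmas

A *place* of $k$ is an absolute value extending the usual or a $p$-adic absolute value of $\mathbb Q$. For a positive integer $N$, put
$$[N]=\max\{|N|,|N|^{-1}\}\ge1.$$
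This number depends on the place, and $[MN]=[M][N]$. At every place,
$$|x_1+\dots+x_j|\le[N]\max_i|x_i|\qquad\text{for } j\le N,\tag{2}$$
$$[2]\,|x-y|<|y|\quad\Longrightarrow\quad |y|/[2]\le|x|\le[2]\,|y|.\tag{3}$$

Given finitely many $c\in k$, there is an $N$ with $|c|\le[N]$ at all places: take $N$ large and such that each $Nc$ is an algebraic integer. The sum of $\log[N]$ over the places of a number field, with the weights used to define $h$, is $2\log N$.

For the non-archimedean absolute values of a function field we set $[N]=1$. Then (2) and (3) still hold, and the first lemma applies in both settings.

**Lemma 3 (escape).** *Let elements of a valued field satisfy (1), with $|b_d|=1$. Suppose that*
$$|y_0|\ge|y_{-1}|\qquad\text{and}\qquad |y_0|>[2d+2]\max\{1,|a|,|b_0|,\dots,|b_{d-1}|\}.$$
*Then, for all $n\ge0$,*
$$(|y_0|/[2])^{d^n}\le|y_n|\le([2]\,|y_0|)^{d^n}.$$
*In particular, in the function field case, every solution of (1) with $|b_d|=1$ is either bounded or satisfies $|y_{n+1}|=|y_n|^d>1$ for all large $n$.*

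*Proof.* The difference $y_1-b_dy_0^d$ is a sum of $d+1$ terms, each of absolute value less than $|y_0|^d/[2d+2]$. By (2) and (3),
$$|y_0|^d/[2]\le|y_1|\le[2]\,|y_0|^d.$$
Thus $|y_1|\ge|y_0|$, so the hypotheses pass to the next index. Since $d\ge2$, we also have
$$|y_1|/[2]\ge(|y_0|/[2])^d,\qquad [2]\,|y_1|\le([2]\,|y_0|)^d.$$
Induction gives the bounds. An unbounded sequence has arbitrarily large terms that are at least as large as their predecessors. Starting from such a term proves the last assertion. ∎

In the next two lemmas, $u\in k(C)$ is nonconstant, $r$ is its degree, and $g\in k(C)$. Functions are evaluated only at points where they are finite.

**Lemma 4.** *If $g$ and $u$ have no common pole, there is an $N$ such that*
$$\min\{|u(t)|,|g(t)|\}\le[N]$$
*for all $t$ and all places of $k$.*

*Proof.* We may assume $g\neq0$. The image of $(1/u,1/g):C\to\mathbb P^1\times\mathbb P^1$ is a closed curve that misses $(0,0)$. Its equation therefore gives an identity
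$$1=\sum_{i,j\ge0,\ i+j\ge1}c_{ij}\,u^{-i}g^{-j},\qquad c_{ij}\in k.$$
Let $\mu$ be the minimum in the statement. If $\mu>1$, then (2) gives $1\le[N]/\mu$, with $N$ depending only on the $c_{ij}$. ∎

**Lemma 5 (maximum principle).** *Suppose that every pole of $g$ is a pole of $u$. Fix a place of $k$, and numbers $B,\rho>0$ and $m\ge0$. If $|g|\le B|u|^m$ at all but finitely many points where $|u|>\rho$, then*
$$|g|\le[2r]\,B\rho^m\qquad\text{wherever }|u|\le\rho.$$

*Proof.* First let $p\in k[z]$ satisfy $|p(z)|\le B|z|^m$ for all but finitely many $z$ with $|z|>\rho$. We claim that $|p(z)|\le B\rho^m$ for $|z|\le\rho$.

At an archimedean place this is the maximum modulus principle, since $k$ is dense in $\mathbb C$. At a non-archimedean place, assume $p\ne0$ and take $z'$ with $|z'|>\rho$ and $|z'|\ne|\alpha|$ for every root $\alpha$ of $p$. Then $|z-\alpha|\le|z'-\alpha|$ for each $\alpha$, so $|p(z)|\le|p(z')|$. As $|k^*|$ is dense in $\mathbb R_{>0}$, we may let $|z'|$ decrease to $\rho$. This proves the claim.

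Now $g$ is integral over $k[u]$, so its characteristic polynomial for the extension $k(C)/k(u)$ has coefficients in $k[u]$. That is, counting points with multiplicity,
$$\prod_{u(t)=z}(X-g(t))=X^r+p_1(z)X^{r-1}+\dots+p_r(z),\qquad p_i\in k[z].$$
By (2) and the inequality $\binom ri\le r^i$, we have $|p_i(z)|\le([r]B|z|^m)^i$ for all but finitely many $z$ with $|z|>\rho$. The claim gives $|p_i(z)|\le T^i$ for $|z|\le\rho$, where $T=[r]B\rho^m$. For such $z$, every root $X$ satisfies $|X|\le[2]T$, since otherwise $X^r$ would exceed the sum of the other terms in absolute value. ∎

## 4. Proof of Proposition 2

We may delete finitely many points from $U$. We may also shift the index by any $j\ge0$, since this multiplies both $D$ and $H$ by $d^j$.

We may further assume that $f$ is monic. To see this, take a finite cover $\pi:C'\to C$ carrying a function $\kappa$ with $\kappa^{d-1}=b_d$. The sequence $\kappa y_n$ satisfies (1) with the monic polynomial $\kappa f(z/\kappa)$. This replaces $H$ by $H\circ\pi$ and $D$ by $\pi^*D$, so the result on $C'$ implies the result on $C$.

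**Step 1: the divisor.** All poles of the $y_n$ lie in the finite set $C\setminus U$. Let $S$ be the set of points at which their pole orders are unbounded.

Apply Lemma 3 to the absolute value $\exp(-\operatorname{ord}_\beta)$, for $\beta\in S$. From some index on, the pole order at $\beta$ is multiplied by exactly $d$ at each step. Hence $D$ exists, is rational, and has support $S$. After a shift, $D$ is integral and
$$d^nD\le(y_n)_\infty\le d^nD+E\qquad(n\ge-1),\tag{4}$$
where $E$ is a fixed effective divisor whose support is disjoint from $S$.

**Step 2: the case $D=0$.** Here the $y_n$ span a finite-dimensional space $V\subset L(E)$. Evaluations at points of $U$ span the dual of $V$. Choose points $t_j\in U$ whose evaluations form a basis, and let $g_j\in V$ be the dual basis. Then
$$y_n(t)=\sum_jg_j(t)\,y_n(t_j)\qquad\text{for all }n.$$
It follows that $h_n(t)\le\sum_jh_n(t_j)+O_t(1)$, with an error independent of $n$. Hence $0\le H(t)\le\sum_jH(t_j)$, and $H$ is bounded, as required.

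From now on, assume $D\ne0$.

**Step 3: where $u$ is large.** Put $G=\{1,a,b_0,\dots,b_{d-1},y_{-1}\}$. After a further shift:

* $\deg D$ is at least twice the genus;
* at each point of $S$, each $g\in G$ has pole order at most half the multiplicity of $D$. For $y_{-1}$, this follows from (4).

Choose $u$ with $(u)_\infty=D$. Let $r=\deg D$ and $e=\deg E$, and put
$$w=\prod_{\beta\in\operatorname{Supp}E}(u-u(\beta))^{\operatorname{ord}_\beta E}.$$
By (4), each $wy_n$ has poles only in $S$. Delete the zeros of $uwy_0$ from $U$.

The finitely many functions
$$y_0/u,\qquad u/y_0,\qquad u\,(g/y_0)^2\quad(g\in G)$$
have no pole in $S$. Choose one $N$ for which Lemma 4 holds for all of them, and such that $|u(\beta)|\le[N]$ at all places for each $\beta\in\operatorname{Supp}E$. Set $R=(2d+2)^2N$.

Fix a place of $k$. At a point of $U$ where $|u|>[R]$, Lemma 4 gives
$$|u|/[N]\le|y_0|\le[N]\,|u|,\qquad |g/y_0|^2\le[N]/|u|<[2d+2]^{-2}\quad(g\in G).$$
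So Lemma 3 applies. Since $[2N]\le[R]$, it gives
$$(|u|/[R])^{d^n}\le|y_n|\le([R]\,|u|)^{d^n}\qquad\text{if }|u|>[R].\tag{5}$$

**Step 4: everywhere else.** Where $|u|>[R]$, we have $|w|\le([2]\,|u|)^e$. Together with (5), this gives $|wy_n|\le([R]\,|u|)^{d^n+e}$ at those points of $U$. Lemma 5, applied to $wy_n$, now gives
$$|wy_n|\le[2r]\,[R]^{2(d^n+e)}\qquad\text{if }|u|\le[R].\tag{6}$$

**Step 5: summing over places.** For every $n\ge1$, at every place and every point of $U$,
$$\Bigl|\log\max\{1,|y_{n-1}|,|y_n|\}-d^n\log^+|u|\Bigr|\le2(d^n+e)\log[R]+\log[2r]+\log^+|1/w|.$$
If $|u|>[R]$, this follows from (5). If $|u|\le[R]$, both terms on the left lie between $0$ and the right side, by (6).

Given $t\in U$, sum over the places of a number field containing the values involved. We obtain
$$|h_n(t)-d^nh(u(t))|\le4(d^n+e)\log R+2\log(2r)+h(w(t)).$$
Divide by $d^n$ and let $n\to\infty$:
$$|H(t)-h(u(t))|\le4\log R.$$
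Since $h\circ u=h_D+O(1)$, this proves Proposition 2, and with it Theorem 1. ∎

*Remark.* Proposition 2 allows $a=0$. In that case $H(t)$ is the canonical height of $y_0(t)$ for the polynomial $f_t$, whenever $\deg f_t=d$. So the same proof gives the variation theorem for polynomials [I2, Theorem 1].

## 5. Points of height zero and specialization

This section is not needed for Theorem 1. It proves the two results that Ingram uses to apply that theorem.

Let $F$ be a field with a set of non-archimedean absolute values satisfying a product formula, and extend each of them to $\overline F$. Let $\varphi(x,y)=(y,x+f(y))$, where $f\in F[z]$ has degree $d\ge2$. Put
$$\rho_v=|b_d|_v^{1/(d-1)}\max\{|\zeta-\zeta'|_v:f(\zeta)=f(\zeta')=0\}.$$
This does not depend on the chosen extension of $v$.

Call $v$ *bad* if $\rho_v>1$, and let $s$ be the number of bad places. A place at which $f$ has integral coefficients and unit leading coefficient is not bad. So $s$ is at most the number of places of bad reduction.

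The map $\varphi$ is *isotrivial* if it is affinely conjugate over $\overline F$ to a Hénon map with constant coefficients. Here *constant* means of absolute value at most $1$ at every extension of every place.

**Theorem 6** (compare [I1, Theorem 1.2]). *If $s=0$, then $\varphi$ is isotrivial. If $s\ge1$, then at most $d^{2s+4}$ points $P\in\mathbb A^2(F)$ satisfy $\hat h_\varphi(P)=0$, and these are exactly the periodic points.*

Ingram obtains the bound $(3d^6)^s$ for $d\ge3$, and treats $d=2$ by a separate, longer argument. Gauthier and Vigny [GV] extend the finiteness statement to regular plane automorphisms in characteristic zero.

We follow the disc-counting strategy of Benedetto [B] and Ingram. Parts (a) and (b) below are essentially [I1, Lemma 3.1]. Part (c) sharpens the idea of [I1, Lemma 3.3] and replaces the remaining case analysis.

*Proof.* Scale both coordinates by $\kappa$, where $\kappa^{d-1}=b_d$. Then $f=\prod(z-\zeta_i)$ is monic and $\rho_v=\max|\zeta_i-\zeta_j|_v$. Our points now have coordinates in $\kappa F$. The product formula holds on $\kappa F^*$, since $\kappa^{d-1}\in F^*$.

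If $s=0$, a translation conjugates $\varphi$ to $(y,x+f(y+\zeta_1))$, which has constant coefficients. So assume $s\ge1$.

Let $Y\subset\kappa F$ be the set of coordinates of the points of height zero. The orbit of such a point gives a sequence $(y_n)_{n\in\mathbb Z}$ in $Y$ with
$$f(y_n)=y_{n+1}-y_{n-1}.$$
This sequence is bounded at every place. Otherwise Lemma 3, applied forwards or backwards, would make the canonical height positive.

Fix $v$, write $\rho=\rho_v$, and put $M=\sup_{n,i}|y_n-\zeta_i|$. Then $|f(y_n)|\le M$ for all $n$. A point at distance greater than $\rho$ from one root is at that same distance from all the roots. Thus $M>\max\{1,\rho\}$ would imply $M^d\le M$, which is impossible. Hence $M\le\max\{1,\rho\}$.

(a) *If $v$ is not bad, $Y$ lies in one closed unit disc.* Indeed, $|y_n-\zeta_1|\le M\le1$.

(b) *If $v$ is bad, $Y$ is covered by $d$ closed unit discs.* We have $\prod_i|y_n-\zeta_i|\le\rho$. By the ultrametric inequality, some factor is at least $\rho$. So another factor is at most $1$.

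(c) *If $v$ is bad, $Y$ is covered by $d^3$ open unit discs.* By (b), choose $i,j$ with $|y_{n-1}-\zeta_i|\le1$ and $|y_{n+1}-\zeta_j|\le1$. The monic polynomial $f_{ij}=f+\zeta_i-\zeta_j$ then satisfies $|f_{ij}(y_n)|\le1$.

Suppose that no root of $f_{ij}$ is at distance less than $1$ from $y_n$. Then all its roots are at distance exactly $1$. Taking a root $\zeta$ of $f$ with $|\zeta-y_n|\ge\rho$, we get
$$\rho^d\le|f_{ij}(\zeta)|=|\zeta_i-\zeta_j|\le\rho,$$
a contradiction. The polynomials $f_{ij}$ have at most $d^3$ roots in all, which proves (c).

Now use (c) at one bad place, (b) at the other $s-1$, and (a) elsewhere. If $\#Y>d^3\cdot d^{s-1}$, two distinct elements of $Y$ share a disc at every place. Their difference has absolute value at most $1$ everywhere and less than $1$ somewhere, contrary to the product formula.

Hence $\#Y\le d^{s+2}$, and there are at most $d^{2s+4}$ points of height zero. The map $\varphi$ permutes them, so they are periodic. Conversely, periodic points have height zero by definition. ∎

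**Corollary 7** ([I1, Theorem 1.3]). *In Theorem 1, suppose that $a=1$, that $\varphi$ is not isotrivial, and that $P$ is not periodic. Then the $t\in C(\overline K)$ for which $P_t$ is periodic for $\varphi_t$ form a set of bounded height.*

*Proof.* The divisor $D_++D_-$ has degree $\hat h_\varphi(P)$, which is positive by Theorem 6. So this divisor is ample. If $P_t$ is periodic, then $\hat h_{\varphi_t}(P_t)=0$, and Theorem 1 gives $h_{D_++D_-}(t)=O(1)$. ∎

## References

Statement numbers in [I1] and [I2] refer to the arXiv versions.

[AZ] M. Abboud and Y. Zhang, *Uniform bound on common periodic points for families of regular plane polynomial automorphisms*, arXiv:2602.10310.

[B] R. L. Benedetto, *Heights and preperiodic points of polynomials over function fields*, Int. Math. Res. Not. 2005, no. 62, 3855–3866.

[FG] C. Favre and T. Gauthier, *Continuity of the Green function in meromorphic families of polynomials*, arXiv:1706.04676.

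[GV] T. Gauthier and G. Vigny, *The geometric dynamical Northcott property for regular polynomial automorphisms of the affine plane*, arXiv:2010.16291.

[HK] L.-C. Hsia and S. Kawaguchi, *Heights and periodic points for one-parameter families of Hénon maps*, arXiv:1810.03841.

[I1] P. Ingram, *Canonical heights for Hénon maps*, Proc. London Math. Soc. 108 (2014), 780–808; arXiv:1111.3609.

[I2] P. Ingram, *Variation of the canonical height for a family of polynomials*, J. Reine Angew. Math. 685 (2013), 73–97; arXiv:1003.4225.

[I3] P. Ingram, *Variation of the canonical height for polynomials in several variables*, arXiv:1408.5416.

[K] S. Kawaguchi, *Canonical height functions for affine plane automorphisms*, Math. Ann. 335 (2006), 285–310.

[L] S. Lang, *Fundamentals of Diophantine Geometry*, Springer, 1983.

[T] J. Tate, *Variation of the canonical height of a point depending on a parameter*, Amer. J. Math. 105 (1983), 287–294.

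[Z] Y. Zhang, *Arithmetic properties of families of plane polynomial automorphisms*, arXiv:2407.15952.
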